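\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{def-non}{Definition}

\begin{document}

\title{Finite groups of small spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness, Guralnick and Harper proved that a finite group whose proper quotients are all cyclic has spread at least two. We show that the spread is at least three, unless the group is $C_2\times C_2$, a symmetric group of even degree or a wreath product ${\rm Sp}_{2r}(2)\wr C_k$, or has one of finitely many nonabelian simple groups as a composition factor. There is a similar result for uniform spread. More generally, for each $m$ we give an exact reduction of the condition $s(G)\geq m$ to almost simple groups, again with finitely many composition factors excluded, and we show that such an exclusion is necessary. As an application, we determine the sequences of finite groups whose spread tends to infinity. This was previously known for soluble groups and for almost simple groups.
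\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two invariants that measure how many prescribed elements of a finite group can be completed to generating pairs by a single element.

\begin{def-non}
Let $G$ be a finite group.
\begin{itemize}
\item[(i)] The \emph{spread} $s(G)$ is the supremum of the integers $m$ such that, for every set $S$ of at most $m$ nontrivial elements, some $w\in G$ satisfies $\la a,w\ra=G$ for all $a\in S$.
\item[(ii)] The \emph{uniform spread} $u(G)$ is defined in the same way, with $w$ taken from a conjugacy class that does not depend on $S$. This class \emph{witnesses} $u(G)\geq m$.
\item[(iii)] Restricting $S$ to subsets of the socle gives the invariants $s_0(G)$ and $u_0(G)$.
\end{itemize}
\end{def-non}

Spread goes back to Brenner and Wiegold \cite{BW}, who computed it for soluble groups. Guralnick and Kantor \cite{GK} showed that nonabelian simple groups have positive uniform spread. Breuer, Guralnick and Kantor \cite{BGK} improved this to $u(G)\geq3$, except that $s(G)=u(G)=2$ for $\Alt_5$, $\Alt_6$, $\Omega_8^+(2)$ and ${\rm Sp}_{2r}(2)$ with $r\geq3$. Following work on almost simple groups in \cite{BG,BH,H17,Hbook}, Burness, Guralnick and Harper \cite[Theorem~1]{BGH} proved that an arbitrary finite group satisfies $s(G)\geq2$ exactly when all its proper quotients are cyclic. Our first result identifies the groups attaining this bound, up to finitely many composition factors.

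\begin{theorem}\label{t:spread}
There is a constant $c$ with the following property. Let $G$ be a finite group with no nonabelian composition factor of order less than $c$. Then $s(G)\geq3$ if and only if all proper quotients of $G$ are cyclic and $G$ is not one of
\[
C_2\times C_2,\qquad \Sym_n\ (n\geq6\text{ even}),\qquad {\rm Sp}_{2r}(2)\wr C_k\ (r\geq3,\ k\geq1).
\]
\end{theorem}

The groups with $u(G)\leq1$ are listed in \cite[Theorem~3]{BGH}. The next case is as follows.

\begin{theorem}\label{t:uspread}
Let $G$ be as in Theorem~\ref{t:spread}. Then $u(G)\geq3$ if and only if $s(G)\geq3$ and $G$ is not one of
\[
C_p\times C_p\ (p\text{ prime}),\qquad \Sym_n\ (n\geq3\text{ odd}),\qquad {\rm O}^{\pm}_{2r}(2)\ (r\geq4).
\]
\end{theorem}

To go further we need some notation. Throughout the paper, $A=\la T,y\ra$ is an almost simple group with socle $T$ such that $A/T$ is cyclic. With $C_k=\la\sigma\ra$, set
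\[
A[k]=\la T^k,(1,\dots,1,y)\sigma\ra\leq A\wr C_k .
\]
Up to isomorphism this group does not depend on $y$, and we have $A[1]=A$ and $T[k]=T\wr C_k$. The groups $A[k]$ are precisely the insoluble finite groups whose proper quotients are cyclic (see \cite[Section~2.1]{BGH}). By \cite[Lemma~2.14]{BGH},
\begin{equation}\label{e:upper}
s(A[k])\leq s_0(A[k])\leq s_0(A).
\end{equation}
The reduction theorem of \cite{BGH} carries the bound $u\geq2$ from $A$ to $A[k]$. We extend it to every value of the spread, and show that \eqref{e:upper} is an equality in any bounded range.

\begin{theorem}\label{t:red}
For each $m$ there is a constant $c_m$ such that the following hold whenever $|T|\geq c_m$ and $k\geq2$.
\begin{itemize}
\item[(i)] $s(A[k])\geq m$ if and only if $s_0(A)\geq m$.
\item[(ii)] If $u(A)\geq m$, then $u(A[k])\geq m$.
\end{itemize}
\end{theorem}

For example, $s(\Alt_n)=4$ for even $n\geq8$ by \cite{BW}, so $s(\Alt_n\wr C_k)=4$ for all large even $n$ and all $k$. One might hope that $s(A[k])=s_0(A)$ for all $A$ and all $k\geq2$, but this is false. For primes $p$, the spread of $\Alt_p$ grows at least exponentially, while $s(\Alt_p\wr C_2)<p^3$ (Example~\ref{ex:sharp}). In particular, $c_m$ must depend on $m$.

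Guralnick and Shalev \cite{GSh} determined when the spread of a sequence of simple groups tends to infinity, and Harper \cite{H21} did so for almost simple groups. We can now treat all finite groups. Let $\mathcal{C}(q)$ be the collection of groups $A$ for which $n\geq9$ and one of the following holds:
\begin{itemize}
\item[(a)] $T={\rm Sp}_n(q)$ with $q$ even;
\item[(b)] $T=\Omega_n(q)$ with $nq$ odd;
\item[(c)] $T={\rm L}^{\pm}_n(q)$ with $n$ odd, and $A$ contains a graph automorphism;
\item[(d)] $T={\rm P}\Omega^{\pm}_n(q)$ with $n$ even, and $A$ contains a graph automorphism.
\end{itemize}
Here a graph automorphism is an element of the coset of $\Inndiag(T)$ containing the inverse-transpose map in (c), or a reflection in (d).

\begin{corol}\label{c:asymp}
Let $(G_i)$ be a sequence of nonabelian finite groups whose proper quotients are cyclic. Then $s(G_i)\to\infty$ if and only if $u(G_i)\to\infty$. This happens if and only if no infinite subsequence consists of soluble groups of bounded order, or of groups $A[k]$ such that
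\begin{itemize}
\item[(i)] $|A|$ is bounded; or
\item[(ii)] $A=\Sym_n$, or $A=\Alt_n$ with $n$ divisible by a fixed prime; or
\item[(iii)] $A\in\mathcal{C}(q)$ for a fixed $q$.
\end{itemize}
\end{corol}

We have not computed the constant $c$, so Theorem~\ref{t:spread} falls short of a complete list of the groups of spread two. Small composition factors do give further examples: by \cite{BGH}, we have $s(A[k])=2$ when $A$ is $\Alt_5$, $\Alt_6$, $\Sym_6$ or $\Omega_8^+(2)$. Our last theorem has no hypothesis on $T$. It shows that the cases left open depend on only finitely many groups.

\begin{theorem}\label{t:small}
Fix $A$. If $k$ is sufficiently large, then $s(A[k])=2$ if and only if $s_0(A[h])=2$, where $h=(2,k)$.
\end{theorem}

The proofs have two parts. In Section~\ref{s:red} we work in $A[k]$. As in \cite{BGH}, the obstacle is the presence of diagonal subgroups, and we avoid them in two ways. The first is to conjugate by powers of a witness for $A$. This idea comes from the proof of \cite[Theorem~2.12]{BGH}, and we apply it to all primes dividing $k$ at once, without induction. The second is a counting argument, which requires that any $m\leq s_0(A)$ nontrivial elements of $T$ can be completed to generating pairs in many ways. After some preliminaries in Section~\ref{s:prelims}, we establish this property in Sections~\ref{s:alt} and~\ref{s:classical}. The proofs are completed in Section~\ref{s:proofs}. We use the Classification of Finite Simple Groups through the results we quote.

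\subsection*{Notation}
We follow \cite{KL} for simple groups, and $(a,b)$ denotes a greatest common divisor. Random elements are uniformly distributed. We write $f\gg g$ if $f/g$ is bounded below by a positive constant, and $\gamma$ denotes a positive constant that may change from line to line.

\section{The reduction}\label{s:red}

\subsection{Preliminaries}
Let $G=A[k]$ and $N=T^k$, with coordinates indexed by $\Z/k=\{0,\dots,k-1\}$. An element $a=(a_0,\dots,a_{k-1})\sigma^j$ of $\Aut(T)\wr C_k$ has \emph{shift} $j$. Our convention is that $(ab)_i=a_ib_{i+j}$, so
\[
(a^t)_i=t_i^{-1}a_it_{i+j}\qquad\text{for } t\in\Aut(T)^k.
\]
If $a\in G$ has shift $0$, then all its coordinates lie in the same coset of $T$.

For $v\in Ty$ put $w_v=(1,\dots,1,v)\sigma$. Then $G=N\la w_v\ra$ and $w_v^k=(v,\dots,v)$. Every cyclic supplement to $N$ in $G$ is $N$-conjugate to some $\la w_v\ra$. In particular, a witness for $A$ may be taken in $Ty$, and then $v^A=v^T$. When proving lower bounds on spread, it suffices to consider sets $S$ of elements of prime order.

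Let $p$ be a prime dividing $k$, and write $d=k/p$. Let $\Phi_p(v)$ be the set of elements of $\Aut(T)\wr C_k$ of order $p$ and shift $d$ that commute with $w_v$. The centraliser of $w_v$ in $\Aut(T)^k$ is a diagonal copy of $C_{\Aut(T)}(v)$, so
\begin{equation}\label{e:phi}
\Phi_p(v)=\{w_v^d(c^{-1},\dots,c^{-1}) : c\in\Aut(T),\ c^p=v\}.
\end{equation}
Every coordinate of $\varphi\in\Phi_p(v)$ centralises $v$. An element $a$ of shift $j$ commutes with $\varphi$ if and only if
\begin{equation}\label{e:comm}
a_i\varphi_{i+j}=\varphi_ia_{i+d}
\end{equation}
for all $i$. The next lemma is a form of \cite[Lemma~2.5]{BGH}.

\begin{lem}\label{l:crit}
Let $a\in G$ and $v\in Ty$. Then $\la a,w_v\ra=G$ if and only if
\begin{itemize}
\item[(i)] $\la v,a_0,\dots,a_{k-1}\ra=A$; and
\item[(ii)] $a$ commutes with no element of $\Phi_p(v)$, for any prime $p$ dividing $k$.
\end{itemize}
\end{lem}

\begin{proof}
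Put $H=\la a,w_v\ra$. Apply Schreier's lemma with the transversal $1,w_v,\dots,w_v^{k-1}$. It shows that the group in (i) is the projection of $H\cap A^k$ to coordinate $0$. Since $C_{\Aut(N)}(G)=1$, both conditions are necessary.

Now assume (i). Then $H$ is not cyclic, so $H\cap N\neq1$. The projection of $H\cap N$ to coordinate $0$ is nontrivial and normal in $A$, so $H\cap N$ is a subdirect product. It is therefore a product of full diagonal subgroups, whose supports are the cosets of a subgroup of $\Z/k$. If $H\neq G$, then this subgroup contains $d=k/p$ for some prime $p$. In that case exactly one element $\varphi$ of shift $d$ centralises $H\cap N$, and $\varphi^p=1$. By uniqueness, $H$ centralises $\varphi$, so (ii) fails.
\end{proof}

\subsection{Uniform spread}
Fix $v\in Ty$, and write $w=w_v$, $Z=\la v\ra\cap T$ and $\nu=|Z|$.

\begin{lem}\label{l:twist}
Suppose $\nu\geq6$. Let $b\in G$ have shift $0$, with $\la b_i,v\ra=A$ for some $i$. For random $z\in Z^k$, the probability that $\la b^z,w\ra\neq G$ is less than $3/\nu$.
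\end{lem}

\begin{proof}
Every $b^z$ satisfies Lemma~\ref{l:crit}(i). Fix a prime $p$ dividing $k$, and consider the event that $b^z$ commutes with an element of $\Phi_p(v)$. To bound its probability, we may assume that $b$ itself commutes with some $\varphi\in\Phi_p(v)$. Then $b_{l+d}=b_l^{\varphi_l}$ for all $l$, so $\la b_l,v\ra\geq T$ for each of the $p$ indices $l\in i+d\Z$.

Suppose $b^z$ commutes with $\varphi'\in\Phi_p(v)$. For these indices $l$, the automorphisms $\varphi_lz_{l+d}$ and $z_l\varphi_l'$ agree on $b_l$ and on $v$, so they are equal. Hence $z_l^{-1}z_{l+d}=\varphi_l^{-1}\varphi'_l$. By \eqref{e:phi} this element does not depend on $l$, and multiplying over $l$ shows that its $p$-th power is trivial. So there are at most $p\nu$ possibilities for these $p$ coordinates of $z$. The required probability is thus at most $\sum_p p\nu^{1-p}<3/\nu$.
\end{proof}

\begin{prop}\label{p:uniform}
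Let $k,m\geq2$ and suppose $\nu\geq3m$. Assume that either
\begin{itemize}
\item[(i)] $v^A$ witnesses $u(A)\geq m$; or
\item[(ii)] $m=3$, and $v^A$ witnesses both $u(A)\geq2$ and $u_0(A)\geq3$.
\end{itemize}
Then $w^G$ witnesses $u(G)\geq m$.
\end{prop}

\begin{proof}
For $a\in G$, define $\widehat a=a$ if $a$ has shift $0$, and $\widehat a=(w^k)^a$ otherwise. Then $\widehat a$ has shift $0$ and lies in $\la a,w\ra$.

Let $S$ consist of at most $m$ elements of prime order. We assign an index $i(a)$ to each $a\in S$. If $a$ has shift $0$, take any index with $a_{i(a)}\neq1$. Otherwise let $i(a)$ be the shift of $a$. For $t\in N$ and $i=i(a)$, coordinate $i$ of $\widehat{a^t}$ is $x_a^{t_i}$, where $x_a=a_i$ in the first case and $x_a=v^{t_0^{-1}a_0}$ in the second. Under (i), we can therefore choose $t_0,t_1,\dots$ in turn so that each of these coordinates generates $A$ with $v$.

The same is true under (ii). Indeed, if some $a\in S\setminus N$ has shift $0$, then $i(a)$ is arbitrary, so we can arrange that no index is used three times. If there is no such $a$, then each $x_a$ has a nontrivial power in $T$.

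Replace $S$ by $S^t$. Each $z\in Z^k$ commutes with $w^k$, so $\widehat{a^z}=\widehat a^{\,z}$. By Lemma~\ref{l:twist}, some $z$ satisfies $\la a^z,w\ra=G$ for all $a\in S$.
\end{proof}

\subsection{Random elements}
Let $\mu=\mu(T)$ be the largest of the numbers
\[
\frac{|C_T(x)|}{|T|}\quad(1\neq x\in\Aut(T)),\qquad \frac{|\{g\in Tx: g^2=1\}|}{|T|}\quad(x\in\Aut(T)).
\]
Then $\mu<1$, since $T$ is nonabelian. Put $\varepsilon(T)=13\mu|\Out(T)|/(1-\mu)$.

\begin{lem}\label{l:diag}
Let $a\in G$ have prime order, let $\varphi\in\Phi_p(v)$ and let $t\in N$ be random.
\begin{itemize}
\item[(i)] The probability that $a^t$ commutes with $\varphi$ is at most $\mu^{\lceil p/13\rceil}$.
\item[(ii)] If $a\notin N$, then this probability is at most $\mu^{k/13-f}$, even after conditioning on $f$ coordinates of $t$.
\end{itemize}
\end{lem}

\begin{proof}
First let $a\in N$, with $a_i\neq1$. If $a^t$ commutes with $\varphi$, then coordinate $i$ of $a^t$ determines $p-1$ other nontrivial coordinates. This gives the bound $\mu^{p-1}$.

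Now let $a\notin N$ have shift $j$. Equation \eqref{e:comm} for $a^t$ involves only $t_i$, $t_{i+j}$, $t_{i+d}$ and $t_{i+j+d}$. We claim that it holds with probability at most $\mu$. This is clear if $j=0$, because all coordinates of $a$ are nontrivial. If $j=d=k/2$, then $a$ and $\varphi$ are involutions, and the equation says that $((a^t)_i\varphi_i^{-1})^2=1$. In every other case one of the variables occurs exactly once, so the probability is at most $1/|T|$. This proves the claim.

A translate of $\{0,j,d,j+d\}$ meets at most $13$ of the $k$ translates, so at least $k/13$ of them are pairwise disjoint. Both parts follow by independence.
\end{proof}

Put $\beta(v)=\sum_{p\mid k}|\Phi_p(v)|\mu^{\lceil p/13\rceil}$. For $a$ of prime order, this bounds the probability that $a^t$ violates Lemma~\ref{l:crit}(ii). By \eqref{e:phi}, the mean of $|\Phi_p(v)|$ over $v\in Ty$ is at most $|\Out(T)|$. Hence
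\begin{equation}\label{e:beta}
\frac1{|T|}\sum_{v\in Ty}\beta(v)\leq\varepsilon(T).
\end{equation}

A \emph{mate} of a set $S\subseteq A$ is an element $v\in Ty$ with $\la x,v\ra=A$ for all $x\in S$. Let $\delta_m(A)$ be the least proportion of mates in $Ty$, as $S$ ranges over the sets of at most $m$ nontrivial elements of $T$. Thus $\delta_m(A)>0$ if and only if $s_0(A)\geq m$.

\begin{prop}\label{p:count}
If $k\geq2$ and $\delta_m(A)>2m\,\varepsilon(T)$, then $s(G)\geq m$.
\end{prop}

\begin{proof}
Let $S$ consist of at most $m$ elements of prime order. Since $G/N$ is cyclic, after taking powers we may assume that elements of $S\setminus N$ of equal order lie in the same coset of $N$. Elements with the same nonzero shift have the same order. So there are integers $l_i$ with $l_0=0$ such that $a_0y^{l_j}\in T$ whenever $a\in S$ has shift $j\neq0$.

Choose $t\in N(y^{l_0},\dots,y^{l_{k-1}})$ and $v\in Ty$ independently at random. For $a\in S$ define $x_a\in T$ as follows. If $a\in N$, it is a nontrivial coordinate of $a^t$. If $a\notin N$ has shift $0$, it is $(a^t)_0^{-1}(a^t)_1$. If $a$ has nonzero shift, it is $(a^t)_0$. Each $x_a$ is trivial with probability at most $\mu$, and $m\mu<1/2$ by hypothesis. Hence $v$ is a mate of $\{x_a:a\in S\}$ with probability at least $\delta_m(A)/2$.

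Put $t'=t(v^{-l_0},\dots,v^{-l_{k-1}})$. The pair $(t',v)$ is uniformly distributed on $N\times Ty$. The coordinates of $a^{t'}$ are those of $a^t$ multiplied on each side by powers of $v$. So with probability at least $\delta_m(A)/2$, all the $a^{t'}$ satisfy Lemma~\ref{l:crit}(i). By \eqref{e:beta}, one of them violates (ii) with probability at most $m\,\varepsilon(T)$. The result follows.
\end{proof}

For a core-free maximal subgroup $H$ of $A$, let $\fpr(A/H)$ be the largest fixed point ratio of a nontrivial element on $A/H$. Let $\Sigma(A)$ be the sum of these numbers over the conjugacy classes of such subgroups. We combine the probabilistic method of \cite{GK} with averaging over a coset, as in \cite[Lemma~3.2]{FGG}: since $T$ is transitive on $A/H$, a random element of any coset of $T$ lies on average in exactly one conjugate of $H$.

\begin{prop}\label{p:fpr}
If $\Sigma(A)+2\varepsilon(T)<1/m$, then $u(G)\geq m$.
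\end{prop}

\begin{proof}
Let $\alpha(v)$ be the sum of $\fpr(A/H)$ over the maximal subgroups $H$ containing $v$. Its mean over $Ty$ is $\Sigma(A)$, so we can fix $v$ with $\alpha(v)+\beta(v)\leq\Sigma(A)+\varepsilon(T)$. Let $a$ have prime order and let $t\in N$ be random. A suitable coordinate of $a^t$ is trivial with probability at most $1/|T|\leq\varepsilon(T)$, and its distribution is invariant under $T$-conjugation. By Lemma~\ref{l:crit}, the probability that $\la a^t,w_v\ra\neq G$ is at most $\varepsilon(T)+\alpha(v)+\beta(v)<1/m$.
\end{proof}

\subsection{Proof of Theorem \ref{t:small}}
Let $J$ be the subgroup of order $h$ in $\Z/k$. We view the restriction of $a\in N$ to a coset of $J$ as an element of $T^h\leq A[h]$, listing coordinates in increasing order. For $p=2$, the equations \eqref{e:comm} on that coset are exactly those for $A[2]$.

A nontrivial element of $N$ supported on $J$ commutes with no element of $\Phi_p(v)$ for odd $p$. By Lemma~\ref{l:crit}, it generates $G$ with $w_v$ if and only if the same holds in $A[h]$. With \cite[Theorem~1]{BGH}, this gives $2\leq s(G)\leq s_0(A[h])$.

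Now assume $s_0(A[h])\geq3$, and let $S$ consist of three elements of prime order. For each $a\in S\cap N$ choose a coset $I_a$ of $J$ meeting the support of $a$, using as few distinct cosets as possible. Let $I$ be their union.

We can choose $v\in Ty$ and $t_i\in T$ for $i\in I$ so that, for each $a\in S\cap N$, the restriction of $a^t$ to $I_a$ generates $A[h]$ with $w_v$. If at most one coset is used, this is our assumption. Otherwise each coset is used at most twice, and we need only $u(A[h])\geq2$. This holds by \cite[Theorem~3]{BGH}, provided $A\neq\Sym_6$. That case is excluded by \eqref{e:upper}, as $s_0(\Sym_6)=2$ (see the proof of \cite[Theorem~2.15]{BGH}).

Choose the other coordinates of $t\in N$ at random. Let $a\in S\cap N$. If $\la a^t,w_v\ra\neq G$, then $a^t$ commutes with some $\varphi\in\Phi_p(v)$ with $p$ odd. Let $c$ be the corresponding root of $v$ in \eqref{e:phi}, and consider the $p$ cosets $I_a+ld$. The coordinates on $I_a$ generate $A$ with $v$, so for $0<l<p$ the restriction of $a^t$ to $I_a+ld$ determines $c^l$. It therefore determines $c$, and hence the restrictions to all $p$ cosets.

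On a coset outside $I$, a prescribed nontrivial restriction occurs with probability at most $1/5$. So a prime $p\geq5$ contributes at most $5^{3-p}$ to the probability of failure. The prime $3$ contributes at most $1/5$, unless all three cosets lie in $I$. In that case the support of $a$ misses two of them by minimality, and the contribution is zero. The total is less than $1/4$.

Finally, let $a\in S\setminus N$ and let $k\to\infty$. By Lemma~\ref{l:diag}(ii), the element $a^t$ violates Lemma~\ref{l:crit}(ii) with probability at most $k|\Aut(T)|\mu^{k/13-6}=o(1)$. At least $k/3-6$ of its coordinates are independent, each being uniform on a coset of $T$ or on a nontrivial $T$-class. With probability $1-o(1)$ they include a whole nontrivial $T$-class, and then Lemma~\ref{l:crit}(i) holds. So for large $k$, some $t$ works for all three elements. \qed

\section{Preliminaries on almost simple groups}\label{s:prelims}

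We begin with Harper's theorem \cite[Corollary~3]{H21}.

\begin{thm}\label{t:harper}
Consider a sequence of groups $A$ with $|A|\to\infty$. Then $s(A)\to\infty$ if and only if $u(A)\to\infty$, and this holds if and only if no infinite subsequence is as in part (ii) or (iii) of Corollary~\ref{c:asymp}.
\end{thm}

For a classical group, a \emph{subspace subgroup} with parameter $j\leq n/2$ is a core-free maximal subgroup stabilising a $j$-space of the natural module, or a pair of subspaces of dimensions $j$ and $n-j$. The subgroups of type ${\rm O}_n^{\pm}(q)$ in ${\rm Sp}_n(q)$, $q$ even, are included with $j=1$. There are boundedly many classes for each $j$. We use the following known bounds.

\begin{thm}\label{t:fpr}
Let $T$ be of Lie type over $\mathbb{F}_q$, and let $H$ be a core-free maximal subgroup of $A$.
\begin{itemize}
\item[(i)] We have $\fpr(A/H)=O(q^{-\gamma})$ {\rm\cite{LSa}}.
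\item[(ii)] Suppose $T$ is classical of large dimension $n$. If $H$ is a subspace subgroup with parameter $j$, then $\fpr(A/H)=O(q^{-\gamma j})$ {\rm(\cite[Section~3]{GK}, \cite[Section~2]{BG})}. Otherwise $\fpr(A/H)=O(q^{-\gamma n})$ {\rm\cite{LSh}}.
\item[(iii)] The number of conjugacy classes of such $H$ is $O(\log q)$ in bounded rank {\rm\cite{LMS}}. It is at most $2n^{5.2}+n\log_2\log_2q$ if $T$ is classical of dimension $n$ {\rm\cite{Hasa}}.
\end{itemize}
In particular, $\Sigma(A)\to0$ as $q\to\infty$, uniformly in the rank.
\end{thm}

\begin{lem}\label{l:eps}
We have $\varepsilon(\Alt_n)=O(n^{-3/2})$. If $T$ is of Lie type of rank $r$ over $\mathbb{F}_q$, then $\varepsilon(T)=O(q^{-\gamma r})$.
\end{lem}

\begin{proof}
We use the Brauer--Fowler count. Let $\kappa$ be the least size of a nontrivial class of $T$, and suppose a coset of $T$ contains $i$ elements of square $1$. The product of two of them is an element $t\in T$ inverted by the first, and at most $|C_T(t)|$ elements of the coset invert $t$. Hence
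\[
i^2\leq\sum_{t\in T}|C_T(t)|\leq2|T|^2/\kappa .
\]
For $\Alt_n$ we have $\kappa\gg n^3$, and $|T:C_T(x)|\gg n^2$ for $1\neq x\in\Aut(T)$. In Lie type, proper subgroups have index at least $q^{\gamma r}$ and $|\Out(T)|=O(r\log q)$ (see \cite[Chapter~5]{KL}). The result follows.
\end{proof}

\begin{lem}\label{l:order}
Let $T$ be alternating of degree $n$, or classical of dimension $n$ over a fixed field. If $v^A$ witnesses $u(A)\geq1$, then $|\la v\ra\cap T|\to\infty$ as $n\to\infty$.
\end{lem}

\begin{proof}
We have $A=\la z,v\ra$ for some $3$-cycle or long root element $z$. The $\la v\ra$-conjugates of $z$ then generate $T$, so $|v|\geq n/3$. Finally, $|A/T|$ is bounded.
\end{proof}

The statements in the next two sections are asymptotic in $n$. To prove one, it suffices to show that every sequence of instances with $n\to\infty$ has a subsequence on which it holds. So we pass to subsequences freely, we suppress the index, and implied constants may depend on the sequence.

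\section{Alternating and symmetric groups}\label{s:alt}

Let $T=\Alt_n$, and let $S\subseteq A$ consist of at most $m$ elements of prime order, where $m$ is fixed. We may assume that each $z\in S$ either has bounded support, in which case we call it \emph{local}, or has support of size tending to infinity. Let $\Delta$ be the union of the supports of the local elements.

For fixed $l\geq2$, let $X_l$ be the set of permutations with exactly $l$ cycles, one of prime length between $n/2$ and $2n/3$, and the others of length at least $n/(4l)$. There are $\gg n^{l-1}/\log n$ such cycle types, so $|X_l|/n!\gg1/(n\log n)$.

\begin{lem}\label{l:cycles}
Suppose that $\Delta$ is empty, or has a partition into $l$ parts such that no local element preserves a proper nonempty union of parts. Then, with probability $\gg1$, a random conjugate $v$ of any given element of $X_l$ satisfies $\la z,v\ra\geq T$ for all $z\in S$.
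\end{lem}

\begin{proof}
A power of $v$ is a cycle of prime length between $n/2$ and $n-3$. So any transitive group containing $v$ is primitive, and it contains $T$ by Jordan's theorem. With probability $\gg1$, the cycles of $v$ induce the given partition of $\Delta$, and then $\la z,v\ra$ is transitive for all local $z$. For nonlocal $z$, there are unboundedly many disjoint pairs $\{\alpha,\alpha z\}$. So $z$ preserves one of the $2^l-2$ proper nonempty unions of cycles with probability $o(1)$.
\end{proof}

\begin{lem}\label{l:ncycle}
Let $S\subseteq T$. Suppose that for each prime $p$ dividing $n$, some map $\Delta\to\Z/p$ is invariant under no local element. Then, with probability $\gg1$, a random $n$-cycle $v$ satisfies $\la z,v\ra\geq T$ for all $z\in S$.
\end{lem}

\begin{proof}
Label the points by $\Z/n$ at random, and let $v$ add $1$ to each label.

First consider primitive overgroups of $v$ not containing $T$. By \cite{Jones}, for $n>23$ these lie in conjugates of ${\rm AGL}_1(n)$, or of ${\rm P\Gamma L}_r(q)$ with $n=(q^r-1)/(q-1)$. There are $O(\log n)$ such groups, and $v$ lies in at most $n$ conjugates of each. They have order $n^{O(\log n)}$, and their nontrivial elements move at least $n/3$ points. So each of their elements of prime order has at least $2^{\gamma n}$ conjugates in $\Sym_n$. The probability that one of them contains $z$ and $v$ is therefore $O(2^{-\gamma n})$.

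The block systems of $v$ are the partitions $\mathcal{P}_d$ into residue classes modulo $d$, where $d\mid n$ and $1<d<n$. Let $z$ be nonlocal, fix $j$, and perform the following step $j$ times. Choose a moved point $\alpha$ such that the labels of $\alpha$ and $\alpha z$ have not been revealed. Reveal the label of $\alpha$, the point $\beta=\alpha v^d$, the label of $\beta z$, and finally the label of $\alpha z$. If $z$ preserves $\mathcal{P}_d$, then either $\beta=\alpha z$, or the last label is new and congruent modulo $d$ to that of $\beta z$. For large $n$ this has conditional probability at most
\[
\frac{1}{n-4j}+\frac{n/d-1}{n-4j}\leq\frac{3}{2d}.
\]
So $z$ preserves some $\mathcal{P}_d$ with probability at most $\sum_{d\geq2}(3/(2d))^j$. As $j$ is arbitrary, this probability is $o(1)$.

Now suppose a local element $z$ preserves $\mathcal{P}_d$. If it moves a block, then that block lies in $\Delta$. So $n/d$ is bounded and two labels on $\Delta$ differ by $d$, which has probability $O(1/n)$. Otherwise, the labelling of $\Delta$ is $z$-invariant modulo some prime $p$ dividing $n$.

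Let $\pi_p$ be the proportion of maps $\Delta\to\Z/p$ that are invariant under no local element. By hypothesis $\pi_p\geq p^{-|\Delta|}$. A nontrivial even permutation of $\Delta$ has at most $|\Delta|-2$ cycles, so also $\pi_p\geq1-m/p^2$. By the Chinese remainder theorem, the labelling avoids all these congruence conditions with probability $\prod_{p\mid n}\pi_p+O(1/n)\gg1$.
\end{proof}

\begin{prop}\label{p:alt}
Let $T=\Alt_n$ and fix $m$.
\begin{itemize}
\item[(i)] If $s_0(A)\geq m$, then $\delta_m(A)\gg1/(n\log n)$.
\item[(ii)] For large $n$, one class witnesses both $u(\Sym_n)\geq2$ and $u_0(\Sym_n)\geq3$.
\item[(iii)] $s_0(\Sym_n)\leq9$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), let $S\subseteq T$. If $\Delta$ is empty, apply Lemma~\ref{l:cycles} with $l\in\{2,3\}$ chosen so that $X_l\subseteq Ty$. Otherwise let $v_0$ be a mate of $S$, with $l$ cycles. Each cycle meets $\Delta$, so we may assume that $l$ is constant. If $l\geq2$, then $X_l\subseteq Ty$, and the cycles of $v_0$ give the partition needed in Lemma~\ref{l:cycles}. If $l=1$, then labelling the points along $v_0$ gives the maps needed in Lemma~\ref{l:ncycle}.

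For (ii), note that the maps $\Delta\to\Z/p$ invariant under a local element form a proper subspace of $(\Z/p)^\Delta$. It has codimension at least $2$ if the element is even. So neither two arbitrary elements nor three even elements exclude every map. If $n$ is odd, any class in $X_2$ now works, by Lemma~\ref{l:cycles}. If $n$ is even, Lemma~\ref{l:ncycle} shows that the $n$-cycles witness $u_0(\Sym_n)\geq3$. They also witness $u(\Sym_n)\geq2$, since this bound holds by \cite{BH} and no other class can be a witness \cite[Remark~2.16]{BGH}.

For (iii), observe that an odd permutation is intransitive or is an $n$-cycle with $n$ even. In both cases it preserves a partition into two parts. Take one $3$-cycle on each $3$-subset of $\{1,\dots,5\}$. One of these ten elements preserves the same partition.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $T=\Alt_p$ for a large prime $p$. The estimate for primitive groups in Lemma~\ref{l:ncycle} gives $s(T)\geq2^{\gamma p}$. In $G=T\wr C_2$, take the elements $(z,1)$ for the ten $3$-cycles just used. Add the elements $(z_0,z)$, where $z_0$ is a fixed $3$-cycle and $z$ ranges over all $3$-cycles.

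Suppose $w$ generates $G$ with each of these. Then $w\notin T^2$, and the first ten elements force the coordinates of $w^2$ to be $p$-cycles. So $w^p=(g,g^{-1})\sigma$ is an involution. It commutes with both $w$ and $(z_0,z_0^g)$, which is a contradiction. Hence $s(G)<p^3$.
\end{ex}

\section{Classical groups}\label{s:classical}

In this section $q$ is a fixed power of a prime $p$, and $A\in\mathcal{C}(q)$.

\subsection{Set up}
Let $W$ be the natural module, over the field $F$. Let $I(W)$ be its isometry group, and let $\Omega(W)$ be the usual subgroup covering $T$. In the linear case $I(W)={\rm GL}(W)$, orthogonal sums are to be read as direct sums, and a nondegenerate subspace comes with a chosen complement.

We define a module $V=V(W)$ as follows.
\begin{itemize}
\item In the unitary and orthogonal cases, $V=W$.
\item In the linear case, $V=W\oplus W^*$. We consider only those subspaces of $V$ that are sums of a subspace of $W$ and a subspace of $W^*$. Note that $y$ interchanges the summands.
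\item In the symplectic case, $V$ is the $(n+1)$-dimensional space of quadratic forms $Q$ that polarise to a multiple $\pi(Q)$ of the symplectic form.
\end{itemize}
Each element of $A$ is induced by a semilinear map of $V$, which we denote by the same letter. A subspace subgroup with parameter $j$ fixes a nonzero subspace of $V$ of dimension at most $2j$.

Suppose $W=R\perp R^\perp$. Let $\rho\colon V\to V(R)$ be the projection, or restriction of forms in the symplectic case. An element of $I(R)$ fixes $u\in V$ if and only if it fixes $\rho(u)$.

A \emph{standard decomposition} is one of the form
\[
W=W_0\perp(W_1\oplus W_2),
\]
where $\dim W_0$ is bounded and $W_1$, $W_2$ are totally singular of the same dimension $l$. We say that $x\in A$ \emph{fixes} it if $x$ fixes each $W_i$. In the linear case we require instead that $x$ maps $W_0,W_1,W_2$ to $W_0^*,W_2^*,W_1^*$. There is then an $x$-invariant decomposition $V=V_0\oplus V_1$, where $V_0=V(W_0)$. In the symplectic case, $V_0$ is the space of forms vanishing on $W_1$ and $W_2$, which is a line if $W_0=0$. There $V_1$ consists of the squares of the linear forms vanishing on $W_0$.

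\subsection{Elements with few overgroups}
Assume that $x\in A$ fixes a standard decomposition.

\begin{lem}\label{l:generic}
There is a set $Y\subseteq Tx$ of elements acting on $V_0$ as $x$ does, such that:
\begin{itemize}
\item[(i)] the $T$-conjugates of elements of $Y$ form a proportion $\gg1/n$ of $Tx$;
\item[(ii)] for random $g\in T$, the probability that $\la z^g,v\ra$ lies in a core-free maximal subgroup but fixes no nonzero subspace of $V_0$ is $o(1)$, uniformly in $v\in Y$ and $1\neq z\in A$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M={\rm SL}(W_1)\leq\Omega(W)$, acting dually on $W_2$ and trivially on $W_0$. In the linear case take $M={\rm SL}(W_1)\times{\rm SL}(W_2)$. Choose $v\in xM$ at random, and put $v'=v^2$ in the linear case and $v'=v$ otherwise. Then $v'$ acts on $W_1$ as a random element of a coset of ${\rm SL}(W_1)$ in ${\rm \Gamma L}(W_1)$. Suppose its field automorphism has order $f$ and fixed field of size $q_0$, and put $v''=(v')^f$.

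We apply Shintani descent for ${\rm GL}_l$, which is a bijection of classes preserving centraliser orders (see \cite[Theorem~2.1]{H21}). It shows that the characteristic polynomial of $v''$ on $W_1$ is distributed as that of a random element of a coset of ${\rm SL}_l(q_0)$ in ${\rm GL}_l(q_0)$. So each irreducible polynomial over $\mathbb{F}_{q_0}$ of degree $l$ with the appropriate constant term has probability $(q_0-1)/(q_0^l-1)$.

Let $\alpha$ be a root of such a polynomial. The eigenvalues of $v''$ on $W_2$ have the form $\beta\alpha^{-p^i}$ with $\beta\in F$. So a common eigenvalue on $W_1$ and $W_2$ forces $\alpha^{p^j+1}\in F$ for some $j$. Write $q_0^l=p^L$. Reducing $j$ modulo $L$ and replacing it by $L-j$ if necessary, we may take $0\leq j\leq L/2$. This excludes only $O(lq_0^{l/2})$ values of $\alpha$.

Hence, with probability $\gg1/n$, the characteristic polynomial of $v''$ on $W_1\oplus W_2$ is squarefree, and its irreducible factors over $F$ have degree at least $l/f$. Let $Y_0$ be the set of such $v$. For $v\in Y_0$ and large $n$, the map $v''$ has boundedly many invariant subspaces on $W$. So $v$ fixes boundedly many standard decompositions. Since $M$ has bounded index in the stabiliser of our decomposition in $\Omega(W)$, double counting shows that $Y_0$ satisfies (i). Moreover, every $v$-invariant subspace of $V$ of dimension less than $l/f$ lies in $V_0$.

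Let $\alpha'(v)$ be the sum of $\fpr(A/H)$ over the core-free maximal subgroups $H$ that contain $v$ and fix no nonzero subspace of $V$ of dimension less than $l/f$. By Theorem~\ref{t:fpr}, the mean of $\alpha'$ over $Tx$ is exponentially small in $n$. By Markov's inequality, we may take $Y=\{v\in Y_0:\alpha'(v)\leq1/n\}$.
\end{proof}

Now let $S\subseteq A$ consist of boundedly many nontrivial elements. Call $z\in S$ \emph{local} if it is induced by a linear map of $W$ whose fixed space has bounded codimension, and in that case always use this lift. We may assume that the other elements are not local on any subsequence. There is a nonzero nondegenerate subspace $R$ of bounded dimension such that $I(R)$ contains all the local elements.

A linear map $V_0\to V(R)$ is \emph{admissible} if it respects the two summands in the linear case, and preserves $\pi$ in the symplectic case.

\begin{lem}\label{l:local}
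Suppose there is an admissible map $\rho_0\colon V_0\to V(R)$ such that, for every nonzero $x$-invariant subspace $U$ of $V_0$, no local element fixes $\rho_0(U)$ pointwise. Let $v\in Y$ and let $g\in\Omega(W)$ be random. Then, with probability $\gg1$, none of the groups $\la z,v^g\ra$ with $z\in S$ lies in a core-free maximal subgroup.
\end{lem}

\begin{proof}
We first show that, with probability $\gg1$,
\begin{equation}\label{e:rho}
\rho(ug)=\rho_0(u)\quad\text{for all }u\in V_0.
\end{equation}
Suppose $V=W$. By Witt's lemma, $g|_{V_0}$ is a random isometric embedding. Such an embedding satisfies \eqref{e:rho} when its $R$-component is $\rho_0$. Its $R^\perp$-component must then pull the form back to a prescribed form on $V_0$. Choosing the images of a basis one at a time, we see that a proportion $\gg1$ of all linear maps $V_0\to R^\perp$ are injective and do so. This proves \eqref{e:rho}. The linear case is the same, with the pairing between $W$ and $W^*$ in place of the form.

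In the symplectic case, fix $Q\in V_0$ with $\pi(Q)=1$. Then $\rho(Qg)=\rho_0(Q)$ with probability $\gg1$. Given $Qg$, the element $g$ is a random isometry from $(W,Q)$ to $(W,Qg)$. The rest of \eqref{e:rho} prescribes the $R$-component of $g|_{W_0}$, so the orthogonal case applies.

Next fix $z\in S$ and nonzero $u,u'\in V_0$, each lying in $W$ or $W^*$ in the linear case. Consider the event $ugz=u'g$. If $u'\notin\la u\ra$, then the orbit of $u'$ under the stabiliser of $u$ has length tending to infinity, so the event has probability $o(1)$.

If $u'=\lambda u$, then $ug$ lies in the additive group $E=\{e\in V:ez=\lambda e\}$. The orbit of $u$ has density $\gg1$ in $V$, or in the summand containing $u$. So the probability is $o(1)$ unless $E$ meets this space in a subgroup of bounded index. That forces $z$ to be linear, since otherwise $E\cap\xi E=0$ for some $\xi\in F^\times$. It then forces $z$ to be local and $\lambda=1$.

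There are boundedly many pairs $u,u'$. So outside an event of probability $o(1)$, if $z$ fixes $Ug$ for a nonzero subspace $U\leq V_0$, then $z$ is local and fixes $\rho(Ug)$ pointwise. When \eqref{e:rho} holds, this is impossible for $x$-invariant $U$. Now apply Lemma~\ref{l:generic}(ii).
\end{proof}

\subsection{The number of mates}

\begin{prop}\label{p:mates}
Fix $m$. If $s_0(A)\geq m$, then $\delta_m(A)\gg1/n$.
\end{prop}

\begin{proof}
The idea is to use a mate in one fixed dimension to build mates in all larger dimensions. Write $W=W'\perp P\perp\dots\perp P$, where $\dim W'\in\{3,4\}$ and $P$ is a hyperbolic plane. Let $y_P$ be a semisimilarity of $P$ that has the same field automorphism and multiplier as $y$, and fixes a decomposition of $P$ into singular lines in the above sense.

By Witt's lemma, $I(W)y$ contains an element $y'\perp y_P\perp\dots\perp y_P$. As $I(W)=\Omega(W)I(W')$, we may assume that $y$ itself has this form. There are finitely many possibilities for $(W',y',y_P)$, so we may assume that this triple is constant along our sequence. Given sets $S\subseteq T$ of at most $m$ nontrivial elements, we may likewise assume that $R$ and the local elements are constant up to isometry.

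Let $W_0$ be the natural module of one fixed term of the sequence. Let $v_0\in\Omega(W_0)y$ be a mate of $S$ in that term, and let $\rho_0\colon V(W_0)\to V(R)$ be the map $\rho$ of that term. In each later term, $x=v_0\perp y_P\perp\dots\perp y_P$ lies in $Ty$ and fixes a standard decomposition with first summand $W_0$.

Suppose $U\leq V(W_0)$ is $v_0$-invariant and a local element $z$ fixes $\rho_0(U)$ pointwise. Then, in the fixed term, $z$ fixes $U$ pointwise. Since $v_0$ is a mate, $U$ is $\Omega(W_0)$-invariant. So $U$ is fixed pointwise by all conjugates of $z$, and hence by $\Omega(W_0)$. This gives $U=0$. The result now follows from Lemmas~\ref{l:generic}(i) and~\ref{l:local}.
\end{proof}

\subsection{Bounds on the spread}
For lower bounds in cases (a) and (b), see also \cite{H17}.

\begin{prop}\label{p:three}
Let $n$ be sufficiently large.
\begin{itemize}
\item[(i)] If $A$ is not ${\rm Sp}_n(2)$ or ${\rm O}_n^{\pm}(2)$, then $u(A)\geq3$.
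\item[(ii)] If $A={\rm O}_n^{\pm}(2)$, then $s(A)\geq3$ and $u(A)=2$. Moreover, one class witnesses both $u(A)\geq2$ and $u_0(A)\geq3$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\dim W_0=0,1,1,2$ in cases (a), (b), (c), (d), respectively. The stabiliser in $I(W)$ of such a standard decomposition covers $I(W)/\Omega(W)$. So $T$ is transitive on these decompositions by Witt's lemma, and some $x\in Ty$ fixes a given one. Fix $v\in Y$, noting that this choice does not depend on $S$. For $|S|\leq3$, we look for a map $\rho_0$ as in Lemma~\ref{l:local}.

In case (a) with $q\geq4$, we have $V_0=\la Q\ra$ with $\pi(Q)=1$. The affine space $\pi=1$ in $V(R)$ is not a union of three proper affine subspaces. So we can send $Q$ to a form moved by every local element.

In the linear case, the only nonzero $x$-invariant subspace is $V_0=W_0\oplus W_0^*$. The fixed space of a local element on $R\oplus R^*$ has codimension at least $2$. So some pair $(e,e^*)$ is moved by every local element, and we send basis vectors of $W_0$ and $W_0^*$ to $e$ and $e^*$.

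In the remaining cases, there is a linear form $\lambda$ on $V_0$ whose kernel contains no nonzero $x$-invariant subspace. This is clear if $\dim V_0=1$. In case (d) it can fail only if $x$ is scalar on $W_0$. But then $x\in\Inndiag(T)$, and $A$ would contain no graph automorphism. If some $e\in R$ is moved by every local element, we take $\rho_0(u)=\lambda(u)e$. Such a vector exists unless $|F|=2$ and the three fixed spaces are the hyperplanes containing a subspace of codimension $2$. In that case $A={\rm O}^\pm_n(2)$, and $S$ consists of the three transvections with centres in an anisotropic plane $D$. These lie outside $T$. This proves (i) and the last assertion of (ii).

For this exceptional set $S$, we use the coset $T$ instead. Take $W_0=0$ in plus type, and take $W_0$ to be an anisotropic plane in minus type. Let $x\in T$ be trivial on $W_1\oplus W_2$, and of order $3$ on $W_0$ in minus type. In the latter case let $\rho_0$ map $W_0$ onto $D$. Lemma~\ref{l:local} then gives an element of $T$ that generates $A$ with each transvection in $S$. So $s(A)\geq3$.

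Finally, a witness for $u(A)\geq1$ lies outside $T$. Its fixed space has odd codimension, so it fixes a nonzero vector. One of the three transvections fixes the same vector, and thus $u(A)=2$.
\end{proof}

The next argument adapts the upper bounds in \cite{GSh,H21}, using only elements of the socle.

\begin{prop}\label{p:bounded}
For fixed $q$, the invariant $s_0(A)$ is bounded on $\mathcal{C}(q)$.
\end{prop}

\begin{proof}
Let $v\in Ty$. We claim that a bounded power of $v$ has an eigenvector in $V$. A bounded power of $v$ lies in any given coset of $T$ in $A$. In cases (a) and (b), every element of $T$ has eigenvalue $1$ on $V$. In (c), the square of a graph automorphism has the form $gg^{-{\sf T}}$. This has eigenvalue $1$, since $g-g^{\sf T}$ is alternating of odd size. In (d), a graph automorphism is an improper similarity, and its square has the multiplier as an eigenvalue. This proves the claim.

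So $v$ fixes a nonzero subspace $U\leq V$ of dimension at most some constant $b$. Choose a nondegenerate subspace $R$ of bounded dimension with $|\Omega(R)|>|V(R)|^b$. Some nontrivial element of $\Omega(R)$ fixes $\rho(U)$ pointwise, and hence fixes $U$. So $s_0(A)<|\Omega(R)|$ for large $n$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:red}]
We may assume $m\geq2$. One implication in (i) is \eqref{e:upper}. For the other assertions, consider a sequence of counterexamples with $|T|\to\infty$. If $T$ is of Lie type over $\mathbb{F}_q$ with $q\to\infty$, then eventually $u(A[k])\geq m$, by Proposition~\ref{p:fpr}, Theorem~\ref{t:fpr} and Lemma~\ref{l:eps}. So we may assume that $T$ is alternating, or classical over a fixed field. Part (ii) now follows from Proposition~\ref{p:uniform}(i) and Lemma~\ref{l:order}.

For (i), we may therefore assume $u(A)<m\leq s_0(A)$. By Theorem~\ref{t:harper}, after passing to a subsequence either $T$ is alternating or $A\in\mathcal{C}(q)$. Propositions~\ref{p:alt}(i) and~\ref{p:mates}, together with Lemma~\ref{l:eps}, give $\delta_m(A)/\varepsilon(T)\to\infty$. Now apply Proposition~\ref{p:count}.
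\end{proof}

\begin{proof}[Proof of Theorems \ref{t:spread} and \ref{t:uspread}]
A group with a noncyclic proper quotient has spread $0$, so assume that all proper quotients of $G$ are cyclic.

For soluble $G$ we use \cite[Lemmas~2.1 and~2.2]{BGH}. Cyclic groups have infinite uniform spread. We have $s(C_p\times C_p)=p$ and $u(C_p\times C_p)=0$. A nonabelian group $G$ with socle $N$ satisfies
\begin{equation}\label{e:sol}
|N|-1=u(G)\leq s(G)\leq|N|.
\end{equation}
Here $|N|\geq4$ unless $G=\Sym_3$, which has spread $3$ and uniform spread $2$.

Now let $G=A[k]$ with $|T|$ large. Recall from \cite{BGK} that $u(\Alt_n)\geq3$ for $n\geq7$. By Theorem~\ref{t:harper} and Proposition~\ref{p:three}(i), either $u(A)\geq3$, or $A$ is one of ${\rm Sp}_n(2)$, $\Sym_n$ and ${\rm O}^\pm_n(2)$. In the first case, Theorem~\ref{t:red}(ii) gives $u(G)\geq3$. If $A={\rm Sp}_n(2)$, then $s(G)=u(G)=2$ by \cite[Corollary~2.17]{BGH}.

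Finally, let $A$ be $\Sym_n$ or ${\rm O}^\pm_n(2)$. If $k\geq2$, then $u(G)\geq3$ by Proposition~\ref{p:uniform}(ii). Its hypotheses are supplied by Propositions~\ref{p:alt}(ii) and~\ref{p:three}(ii) and Lemma~\ref{l:order}. If $k=1$, then the orthogonal groups are covered by Proposition~\ref{p:three}(ii). For the symmetric groups, $u(\Sym_n)=2$, while $s(\Sym_n)$ is $2$ for even $n$ and $3$ for odd $n$ (see \cite{Binder,BH}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:asymp}]
The soluble groups are covered by \eqref{e:sol}. On each of the listed subsequences of groups $A[k]$, the invariant $s_0(A)$ is bounded. This follows from Propositions~\ref{p:alt}(iii) and~\ref{p:bounded}, and from Theorem~\ref{t:harper} for the alternating groups. So the spread is bounded, by \eqref{e:upper}. If there is no such subsequence, then $|T|\to\infty$, and $u(A)\to\infty$ by Theorem~\ref{t:harper}. Theorem~\ref{t:red}(ii) then gives $u(A[k])\to\infty$.
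\end{proof}

\end{document}
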